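\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Null}{\mathrm{Null}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\nul}{\mathrm{nul}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A Short Proof of the Semi-Continuity of the\\ Morse Index for Ricci Shrinkers}
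\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yudowitz's theorem that, along a bubble tree converging sequence of gradient Ricci shrinkers, the Morse index is lower semi-continuous and the index plus nullity is upper semi-continuous. We write the stability form as a positive energy minus a potential term. Along any sequence of tensors of bounded energy, the energy can only drop in the limit, while the potential term converges. The upper estimate then follows by linear algebra. The argument needs no weighted eigenvalue problem, no Lorentz spaces and no estimates for eigenmodes along the sequence.
\end{abstract}

\tableofcontents

\section{Introduction}\label{introduction}

This article concerns the Morse index along a degenerating sequence of gradient Ricci shrinkers. A \emph{shrinker} is a complete connected Riemannian manifold $(M^n,g)$ with a function $f$ solving
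\begin{equation*}
\Ric_g+\nabla^2f=\frac g2 .
\end{equation*}
We normalize $f$ by $(4\pi)^{-n/2}\int_Me^{-f}dV_g=1$, write $\mu(g)$ for Perelman's entropy, and take a minimum point $p$ of $f$ as basepoint.

Haslhofer--M\"uller \cite{HM1,HM2} showed that a sequence of shrinkers with entropy bounded below subconverges to an orbifold shrinker, provided, when $n\geq5$, that the curvature is locally uniformly bounded in $L^{n/2}$. Buzano--Yudowitz \cite{BY} refined this to \emph{bubble tree convergence}: the curvature lost at the orbifold points is carried by Ricci-flat ALE spaces, called bubbles. We recall this notion in Section \ref{tree}.

The stability operators on a shrinker and on a bubble act on symmetric $2$-tensors by
\begin{equation*}
L_fu=\Delta u-\nabla_{\nabla f}u+2\Rm\ast u,\qquad Lu=\Delta u+2\Rm\ast u,
\end{equation*}
respectively, where $(\Rm\ast u)_{ij}=\Rm_{ik\ell j}u^{k\ell}$ and $\Rm\ast g=\Ric$.

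\begin{definition}\label{index_defn}
For an (orbifold) shrinker $M$ of bounded curvature, $\Ind_f(M)$ and $\Null_f(M)$ are the numbers of negative and of zero eigenvalues of $-L_f$ on $L^2(e^{-f}dV)$, counted with multiplicity. For a bubble $V$, $\Ind(V)$ is the limit as $R\to\infty$ of the number of negative Dirichlet eigenvalues of $-L$ on $B(q,R)$, for any fixed $q\in V$, and $\Null(V):=\dim\{u\in W^{1,2}(V):Lu=0\}$.
\end{definition}

Our aim is a simple proof of the main result of \cite{Yud}, which is Theorem 1.5 there.

\begin{theorem}[Yudowitz]\label{main}
Let $n\geq4$ and let $(M_i,g_i,f_i,p_i)$ be $n$-dimensional shrinkers satisfying the following assumptions, which we call $(\mathcal A)$:
\begin{itemize}
\item $\mu(g_i)\geq\underline\mu>-\infty$;
\item $|\Rm_{g_i}|\leq R_0$ outside a compact set $K_i\subset B_{g_i}(p_i,r_0)$, with $R_0,r_0$ independent of $i$;
\item the sequence bubble tree converges to an orbifold shrinker $(M_\infty,g_\infty,f_\infty)$, with finitely many bubbles $V^1,\dots,V^T$ in total.
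\end{itemize}
Then
\begin{align}
\Ind_{f_\infty}(M_\infty)+\sum_{k=1}^T\Ind(V^k)&\leq\liminf_{i\to\infty}\Ind_{f_i}(M_i),\label{lower}\\
\limsup_{i\to\infty}\big(\Ind_{f_i}+\Null_{f_i}\big)(M_i)&\leq\big(\Ind_{f_\infty}+\Null_{f_\infty}\big)(M_\infty)+\sum_{k=1}^T\big(\Ind+\Null\big)(V^k).\label{upper}
\end{align}
\end{theorem}

The statement makes explicit two conventions that \cite{Yud} fixes in the course of its proof. First, the sets $K_i$ have uniformly bounded size: they are taken to be balls of a fixed radius about $p_i$ in \cite[Section 4.2]{Yud}. Second, the nullity of a bubble, described in the statement there as a limit over balls, is the dimension of the $L^2$-kernel, as in \cite[Section 4.6]{Yud}. The global scalar curvature bound assumed in \cite{Yud} is not needed here. That paper also leaves the eigenmode $\Ric_g$ out of the index. We count it, and check in Remark \ref{ricci} that the theorem holds with either convention.

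The difficult estimate is \eqref{upper}. Its proof in \cite{Yud} follows Workman \cite{Wor} and Da Lio--Gianocca--Rivi\`ere \cite{DGR}. One sets up an eigenvalue problem with a weight adapted to the bubble scales and controls the weight in a Lorentz space. One then passes to the limit in the eigenvalue equation on the body and on each bubble, proves that the necks are strictly stable, and compares the weighted problems with the unweighted ones.

We work with the quadratic form alone. After the substitution $v=e^{-f/2}u$ it reads $\cE-\cP$, where $\cE$ is a positive energy and $\cP$ contains no derivatives. A sequence $v_i$ with $\cE(v_i)=1$ has weak limits $v^0$ on $M_\infty$ and $v^k$ on $V^k$. We show that $\cP$ passes to the limit without loss. So if $\cE(v_i)\leq\cP(v_i)$, then
\begin{equation*}
\sum_k\cE(v^k)\leq1\leq\lim_{i\to\infty}\cP(v_i)=\sum_k\cP(v^k).
\end{equation*}
This one line shows both that the limit is non-zero and that the limiting form is non-positive on it, which gives \eqref{upper}. The body, leaf bubbles and intermediate bubbles are treated together, with no induction over the tree. Apart from the basic facts in Section \ref{shrinker_prelims}, we use only the definition of bubble tree convergence. This includes the energy identity of \cite{BY}, which \cite{Yud} also uses, in the form that the necks carry no curvature energy.

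The closest earlier argument known to us is that of Hirsch--Lamm \cite{HL} for harmonic maps. They build an inner product from the potential term, and show by a neck analysis that it passes to the limit along eigenfunctions. Here the Sobolev inequality gives convergence of the potential term along \emph{all} bounded sequences, so no equation is needed. Comparing $\cP$ with $\cE$ is the idea of the Birman--Schwinger principle, which Klaus--Simon \cite{KS} applied to widely separated potential wells. The substitution $v=e^{-f/2}u$ is standard. So is our proof of \eqref{lower}; compare \cite[Section 4]{HL} and \cite[Section 5]{Yud}, both of which credit Karpukhin--Stern. Proposition \ref{kernel} is known for smooth bubbles \cite{DK,DO}, and we include a direct proof that covers orbifolds.

Section \ref{preliminaries} collects the geometric background and Section \ref{operators} sets up the quadratic forms. We prove \eqref{upper} in Section \ref{upper_section} and \eqref{lower} in Section \ref{lower_section}.

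\section{Preliminaries}\label{preliminaries}

Throughout, $2^\ast=\frac{2n}{n-2}$. Orbifolds have isolated singularities, and their metrics and potentials are smooth in orbifold charts. The regular part of $X$ is denoted $X_\reg$.

\subsection{Basic Estimates for Gradient Shrinkers}\label{shrinker_prelims}

On every shrinker the scalar curvature $R$ and the potential satisfy
\begin{gather}
R\geq0,\qquad R+\Delta f=\frac n2,\label{identities}\\
\frac14\big(d(\cdot,p)-5n\big)_+^2\leq R+|\nabla f|^2=f-\mu(g)\leq\frac14\big(d(\cdot,p)+\sqrt{2n}\big)^2;\label{growth}
\end{gather}
see \cite[Section 2]{HM1}. The relations \eqref{identities} and the bounds on $R+|\nabla f|^2$ pass to the limit $M_\infty$. We also need two local estimates.

\begin{lemma}\label{local}
Let $\mu(g)\geq\underline\mu$ and $r>0$. There are $\delta_0\in(0,1]$ and $C_0<\infty$, depending only on $n,\underline\mu,r$, such that for all $x\in B(p,r)$, $\rho\in(0,\delta_0]$ and $\phi\in C^1_c(B(x,\delta_0))$,
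\begin{equation*}
\Vol\, B(x,\rho)\leq C_0\rho^n,\qquad\|\phi\|_{L^{2^\ast}}\leq C_0\|\nabla\phi\|_{L^2}.
\end{equation*}
\end{lemma}

The Sobolev inequality is \cite[Lemma 3.2]{HM1}. The volume bound is the Bakry--\'Emery comparison theorem \cite[Theorem 1.2]{WW} with the inner radius sent to zero; it applies because \eqref{growth} bounds $|\nabla f|$ on $B(p,r+1)$.

\subsection{Bubble Tree Convergence}\label{tree}

A \emph{bubble} is a complete, Ricci-flat, non-flat manifold or orbifold $(V,h)$ with $\Rm_h\in L^{n/2}$, finitely many singular points and one end. The end is a finite quotient of the complement of a ball in $\mathbb R^n$, on which
\begin{equation}\label{ale}
\partial^j(h-\delta)=O\big(|x|^{1-n-j}\big)\qquad\text{for all }j\geq0.
\end{equation}

Bubble tree convergence means that the conclusions of \cite[Theorem 1.2]{BY} hold. We list those that we use. Let $\cQ$ be the singular set of $M_\infty$. Each bubble $(V^k,h^k,q^k)$ comes with scales $s_i^k\to0$ and points $q_i^k\in M_i$ converging to a point of $\cQ$, and every point of $\cQ$ arises in this way. To treat the body on the same footing, put
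\begin{equation*}
(X^0,h^0,q^0)=(M_\infty,g_\infty,p_\infty),\quad s_i^0=1,\quad q_i^0=p_i,\qquad X^k=V^k\quad(1\leq k\leq T).
\end{equation*}
\begin{itemize}
\item[(B1)] For $0\leq k\leq T$, the spaces $(M_i,(s_i^k)^{-2}g_i,q_i^k)$ converge to $(X^k,h^k,q^k)$ in the pointed orbifold Cheeger--Gromov sense. That is, there are embeddings $\varphi_i^k$ into $M_i$ of open sets exhausting $X^k_\reg$, which extend to pointed Gromov--Hausdorff approximations with errors tending to zero, such that
\begin{equation*}
g_i^k:=(s_i^k)^{-2}(\varphi_i^k)^\ast g_i\to h^k\quad\text{in }C^\infty_{\mathrm{loc}}(X^k_\reg).
\end{equation*}
Also $f_i\circ\varphi_i^0\to f_\infty$ in $C^\infty_{\mathrm{loc}}(X^0_\reg)$.
\item[(B2)] For $k\neq\ell$,
\begin{equation*}
\frac{s_i^k}{s_i^\ell}+\frac{s_i^\ell}{s_i^k}+\frac{d_{g_i}(q_i^k,q_i^\ell)}{s_i^k+s_i^\ell}\to\infty .
\end{equation*}
\item[(B3)] For all sufficiently large $r$,
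\begin{equation*}
\lim_{i\to\infty}\int_{B(p_i,r)}|\Rm_{g_i}|^{\frac n2}=\int_{B(p_\infty,r)}|\Rm_{g_\infty}|^{\frac n2}+\sum_{k=1}^T\int_{V^k}|\Rm_{h^k}|^{\frac n2}.
\end{equation*}
\end{itemize}
In \cite{BY}, (B2) is stated for bubbles at the same point of $\cQ$; in the other cases it is automatic.

Suppose $K$ is compact, $\Omega$ is open and $K\subset\Omega\Subset X^k_\reg$. A path that starts in $\varphi_i^k(K)$ and leaves $\varphi_i^k(\Omega)$ begins with the image of a path from $K$ to $\partial\Omega$. So by (B1) there is $c>0$ such that, for large $i$,
\begin{equation}\label{nbhd}
\varphi_i^k(\Omega)\ \text{contains the $cs_i^k$-neighborhood of}\ \varphi_i^k(K).
\end{equation}

\begin{lemma}\label{disjoint}
Given $\Omega^k\Subset X^k_\reg$ for $0\leq k\leq T$, the sets $\varphi_i^k(\Omega^k)$ are pairwise disjoint for large $i$.
\end{lemma}

\begin{proof}
Suppose $\varphi_i^k(\Omega^k)$ meets $\varphi_i^\ell(\Omega^\ell)$ along a subsequence, with $k\neq\ell$. Then $d_{g_i}(q_i^k,q_i^\ell)=O(s_i^k+s_i^\ell)$. By (B2) we may assume $s_i^\ell/s_i^k\to0$, so $\ell\geq1$. Choose a regular point $y\in V^\ell$ with $\Rm(y)\neq0$. The point $\varphi_i^\ell(y)$ is at distance $O(s_i^\ell)=o(s_i^k)$ from $\varphi_i^k(\Omega^k)$. By \eqref{nbhd} it lies in the image under $\varphi_i^k$ of a fixed compact subset of $X^k_\reg$. Hence $|\Rm_{g_i}|$ at this point is both $O((s_i^k)^{-2})$ and comparable to $(s_i^\ell)^{-2}$, a contradiction.
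\end{proof}

\section{Properties of the Stability Operators}\label{operators}

From now on we assume $(\mathcal A)$. Then each $M_i$ has bounded curvature, and so does $M_\infty$. Fix $\lambda\in\mathbb R$. Theorem \ref{main} is the case $\lambda=0$, and we use $\lambda=-1$ only in Remark \ref{ricci}. On the shrinkers $M_i$ and $M_\infty$ put
\begin{equation*}
U=1+\frac14|\nabla f|^2+\frac12R,\qquad\kappa=\lambda+1+\frac n4,
\end{equation*}
and on the bubbles put $U=0$ and $\kappa=0$. On any of these spaces $X$ define
\begin{equation*}
\cE(v)=\int_X|\nabla v|^2+U|v|^2,\qquad\cP(v)=\int_X2\langle\Rm\ast v,v\rangle+\kappa|v|^2,\qquad\cB=\cE-\cP,
\end{equation*}
where integrals are taken against the unweighted volume. By \eqref{identities} and \eqref{growth}, on a shrinker
\begin{equation}\label{confining}
1+\frac1{16}\big(d(\cdot,p)-5n\big)_+^2\leq U\leq1+\frac18\big(d(\cdot,p)+\sqrt{2n}\big)^2.
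\end{equation}

Let $H(X)$ be the space of symmetric $2$-tensors $v\in W^{1,2}_{\mathrm{loc}}(X_\reg)$ with finite norm, the norm being $\cE(v)^{1/2}$ on a shrinker and $\cE(v)^{1/2}+\|v\|_{L^{2^\ast}}$ on a bubble. Points are removable for $W^{1,2}$, so such tensors are of class $W^{1,2}$ in the orbifold charts. The form $\cP$ is continuous on $H(X)$, because $\Rm$ is bounded on a shrinker and lies in $L^{n/2}$ on a bubble.

Let $\ind(X)$ be the supremum of the dimensions of the subspaces of $H(X)$ on which $\cB$ is negative definite. Let $\nul(X)$ be the dimension of the kernel of the bilinear form associated with $\cB$. In this section we relate these numbers to Definition \ref{index_defn}.

\begin{lemma}\label{density}
The space $\cD(X)$ of smooth tensors with compact support in $X_\reg$ is dense in $H(X)$. On a shrinker it is also dense in $W^{1,2}_f:=\{u:u,\nabla u\in L^2(e^{-f}dV)\}$.
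\end{lemma}

\begin{proof}
Let $v\in H(X)$, and let $\chi$ be a cut-off function with $|\nabla\chi|\leq C/\rho$ that varies only on an annulus $A_\rho$ of radii $\rho$ and $2\rho$. If $\Vol\, A_\rho\leq C\rho^n$, H\"older's inequality gives
\begin{equation*}
\int|\nabla\chi|^2|v|^2\leq C\|v\|^2_{L^{2^\ast}(A_\rho)}.
\end{equation*}
This tends to zero as $\rho\to0$ about an orbifold point, by the Sobolev embedding in the chart, and as $\rho\to\infty$ on a bubble. On a shrinker the left side tends to zero as $\rho\to\infty$ because $v\in L^2$. So we can cut $v$ off near the singular points and near infinity with small error, and then mollify. The same argument applies to $W^{1,2}_f$.
\end{proof}

\subsection{The Drift Einstein Operator on Shrinkers}

\begin{proposition}\label{conjugation}
On $X=M_i$ or $M_\infty$ the spectrum of $-L_f$ is discrete, $\ind(X)$ is the number of eigenvalues below $\lambda$, and $\nul(X)$ is the multiplicity of $\lambda$. In particular, for $\lambda=0$ these are $\Ind_f(X)$ and $\Null_f(X)$.
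\end{proposition}

\begin{proof}
Let $u\in\cD(X)$ and $v=e^{-f/2}u$. Expanding, integrating by parts and using \eqref{identities},
\begin{equation*}
\int|\nabla u|^2e^{-f}=\int|\nabla v|^2+\Big(\frac14|\nabla f|^2-\frac12\Delta f\Big)|v|^2=\cE(v)-\Big(1+\frac n4\Big)\int|v|^2.
\end{equation*}
By Lemma \ref{density}, $u\mapsto v$ is therefore an isomorphism of the Hilbert spaces $W^{1,2}_f$ and $H(X)$, and
\begin{equation*}
\int\big(|\nabla u|^2-2\langle\Rm\ast u,u\rangle-\lambda|u|^2\big)e^{-f}=\cB(v).
\end{equation*}
Since $U\to\infty$ at infinity, Rellich's theorem shows that $H(X)$ embeds compactly in $L^2$. The claims now follow from the min-max principle.
\end{proof}

\subsection{The Einstein Operator on the Bubbles}

On a bubble $V$, $\cB$ is the quadratic form of $-L$. By Lemma \ref{density}, a finite dimensional subspace on which $\cB$ is negative definite can be perturbed into $\cD(V)$. Hence $\ind(V)=\Ind(V)$. For the nullity we have to show that kernel elements are square integrable. As in \cite[Section 2.2]{DK}, the reason is that they are divergence free, which rules out a term of order $|x|^{2-n}$ at infinity.

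\begin{proposition}\label{kernel}
If $v\in H(V)$ is in the kernel of $\cB$, then $Lv=0$ and $v\in W^{1,2}(V)$. In particular $\nul(V)\leq\Null(V)$.
\end{proposition}

\begin{proof}
By elliptic regularity, $v$ is smooth in orbifold charts and $Lv=0$. As $V$ is Ricci-flat, $\dv\circ L=\Delta\circ\dv$. So $\omega=\dv v\in L^2$ satisfies $\Delta\omega=0$. For compactly supported $\chi$ we get $\int|\nabla(\chi\omega)|^2=\int|\nabla\chi|^2|\omega|^2$. Letting $\chi\to1$ with $|\nabla\chi|\to0$ uniformly shows that $\omega$ is parallel. Since $V$ has infinite volume, $\omega=0$.

Lift $v$ to the complement of a ball in $\mathbb R^n$ and cut it off near that ball. This gives a smooth matrix-valued function $w\in L^{2^\ast}(\mathbb R^n)$, and it suffices to show $w\in L^2$. Interior estimates for $Lv=0$ on rescaled annuli give $\partial^jw=O(|x|^{1-n/2-j})$. Let $\Delta_0$ and $\dv_0$ be the Euclidean operators. Comparing them with $L$ and $\dv$ by means of \eqref{ale}, we find
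\begin{equation*}
G:=\Delta_0w=O\big(|x|^{-3n/2}\big),\qquad D:=\dv_0w=O\big(|x|^{1-3n/2}\big).
\end{equation*}
As $n\geq4$, both $(1+|x|)G$ and $D$ are integrable. So the Fourier transform $\widehat G$ is Lipschitz and $\widehat D$ is bounded. The identity $\dv_0G=\Delta_0D$ now gives $|\widehat G(\xi)\xi|\leq C|\xi|^2$, which forces $\widehat G(0)=0$. Thus $|\widehat G(\xi)|\leq C|\xi|$. Since also $\widehat G\in L^2$, we have $|\xi|^{-2}\widehat G\in L^2$. So there is $w'\in L^2$ with $\Delta_0w'=G$. The difference $w-w'$ is harmonic and lies in $L^{2^\ast}+L^2$, so it vanishes by the mean value property.
\end{proof}

\section{Upper Semi-Continuity}\label{upper_section}

We first show that $\cP$ is small outside large compact pieces of the body and the bubbles. We then pass to the limit on those pieces and count dimensions.

\subsection{Neck Regions and Ends}

Choose $r_1$ with $q_i^k\in B(p_i,r_1)$ for all $i$ and $k$. Let $\delta_0,C_0$ be the constants of Lemma \ref{local} for this radius, and put $D_i=\bigcup_{k=1}^TB(q_i^k,\delta_0/2)$. Apply the Sobolev inequality to $\chi|v|$, where $\chi$ cuts off between the radii $\delta_0/2$ and $\delta_0$ about $q_i^k$. Since $|\nabla|v||\leq|\nabla v|$ and $U\geq1$, we obtain
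\begin{equation}\label{sobolev}
\|v\|^2_{L^{2^\ast}(D_i)}\leq C_S\,\cE(v)\qquad\text{for all }v\in H(M_i),
\end{equation}
with $C_S$ independent of $i$.

\begin{lemma}\label{neck}
For every $\varepsilon>0$ there are open sets $\Omega^k\Subset X^k_\reg$, $0\leq k\leq T$, such that for large $i$ the set $\cN_i=M_i\setminus\bigcup_k\varphi_i^k(\Omega^k)$ satisfies
\begin{equation*}
\int_{\cN_i}\big(1+|\Rm_{g_i}|\big)|v|^2\leq\varepsilon\,\cE(v)\qquad\text{for all }v\in H(M_i).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\eta>0$. By \eqref{confining} and $(\mathcal A)$ we can fix $r>r_1+1$ so large that (B3) holds and
\begin{equation}\label{tail}
1+|\Rm_{g_i}|\leq\eta\,U\qquad\text{outside }B_i:=B(p_i,r).
\end{equation}
Fix $\rho\in(0,\delta_0/4]$ with $TC_0(2\rho)^n\leq\eta^{n/2}$. Choose the $\Omega^k$ so large that $\Omega^0$ contains the compact set $K=\overline B(p_\infty,r+1)\setminus\bigcup_{q\in\cQ}B(q,\rho)$ and
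\begin{equation}\label{omitted}
\int_{B(p_\infty,r)\setminus\Omega^0}|\Rm_{g_\infty}|^{\frac n2}+\sum_{k=1}^T\int_{V^k\setminus\Omega^k}|\Rm_{h^k}|^{\frac n2}<\eta^{\frac n2}.
\end{equation}

By Gromov--Hausdorff convergence, the points of $B_i$ outside $\bigcup_{k\geq1}B(q_i^k,2\rho)$ are within distance $o(1)$ of $\varphi_i^0(K)$. For large $i$ they lie in $\varphi_i^0(\Omega^0)$, by \eqref{nbhd}. Hence $B_i\cap\cN_i$ is covered by these $T$ balls. It is therefore contained in $D_i$ and has volume at most $\eta^{n/2}$.

Next, the sets $\varphi_i^k(\Omega^k)$ are disjoint by Lemma \ref{disjoint}, and those with $k\geq1$ lie in $B_i$. Subtract from (B3) the integrals over $B_i\cap\varphi_i^k(\Omega^k)$. By (B1) and the scale invariance of $\int|\Rm|^{n/2}$, the upper limit of $\int_{B_i\cap\cN_i}|\Rm_{g_i}|^{n/2}$ is at most the left side of \eqref{omitted}.

Together these give $\|1+|\Rm_{g_i}|\|_{L^{n/2}(B_i\cap\cN_i)}\leq2\eta$ for large $i$. Using \eqref{tail} outside $B_i$, and H\"older's inequality and \eqref{sobolev} inside, we conclude that
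\begin{equation*}
\int_{\cN_i}\big(1+|\Rm_{g_i}|\big)|v|^2\leq(1+2C_S)\,\eta\,\cE(v).
\end{equation*}
Now take $\eta=\varepsilon/(1+2C_S)$.
\end{proof}

\subsection{Body and Bubble Regions}

For a symmetric $2$-tensor $v$ on $M_i$ put
\begin{equation*}
\Phi_i^kv=(s_i^k)^{\frac n2-3}(\varphi_i^k)^\ast v.
\end{equation*}
Let $\Omega\Subset X^k_\reg$. The power is chosen so that the integrals of $|\nabla v|^2$, $|v|^{2^\ast}$ and $\langle\Rm\ast v,v\rangle$ over $(\varphi_i^k(\Omega),g_i)$ equal the corresponding integrals for $\Phi_i^kv$ over $(\Omega,g_i^k)$. On the other hand,
\begin{equation}\label{mass}
\int_{\varphi_i^k(\Omega)}|v|^2_{g_i}\,dV_{g_i}=(s_i^k)^2\int_\Omega|\Phi_i^kv|^2_{g_i^k}\,dV_{g_i^k}.
\end{equation}

\begin{proposition}\label{limit}
Let $v_i\in H(M_i)$ with $\sup_i\cE(v_i)<\infty$. Along a subsequence, $\Phi_i^kv_i$ converges weakly in $W^{1,2}_{\mathrm{loc}}(X^k_\reg)$ to some $v^k$, for each $0\leq k\leq T$. Along any such subsequence, $v^k\in H(X^k)$ and
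\begin{equation*}
\sum_{k=0}^T\cE(v^k)\leq\liminf_{i\to\infty}\cE(v_i),\qquad\sum_{k=0}^T\cP(v^k)=\lim_{i\to\infty}\cP(v_i).
\end{equation*}
\end{proposition}

\begin{proof}
Let $\Omega^k\Subset X^k_\reg$ be open. The tensors $\Phi_i^0v_i$ are bounded in $W^{1,2}(\Omega^0)$ because $U\geq1$. For $k\geq1$ and large $i$ we have $\varphi_i^k(\Omega^k)\subset D_i$. So by \eqref{sobolev}, $\Phi_i^kv_i$ is bounded in $L^{2^\ast}(\Omega^k)$ and its gradient is bounded in $L^2(\Omega^k)$, with bounds independent of $\Omega^k$. A diagonal argument gives the weak limits, with $v^k\in L^{2^\ast}(V^k)$ for $k\geq1$. By Rellich's theorem the convergence is strong in $L^2_{\mathrm{loc}}(X^k_\reg)$.

Write $\cE_\Omega$ and $\cP_\Omega$ for the integrals restricted to $\Omega$. We use (B1), weak lower semi-continuity and Lemma \ref{disjoint}, and discard the term $U|v_i|^2\geq0$ on the bubble regions. This gives
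\begin{equation*}
\sum_k\cE_{\Omega^k}(v^k)\leq\liminf_{i\to\infty}\sum_k\cE_{\varphi_i^k(\Omega^k)}(v_i)\leq\liminf_{i\to\infty}\cE(v_i).
\end{equation*}
Letting $\Omega^k$ exhaust $X^k_\reg$ proves the first relation and shows $v^k\in H(X^k)$.

Strong $L^2$ convergence gives $\cP_{\varphi_i^k(\Omega^k)}(v_i)\to\cP_{\Omega^k}(v^k)$. Here, for $k\geq1$, the term $\kappa|v_i|^2$ disappears in the limit by \eqref{mass}. If the $\Omega^k$ contain the sets given by Lemma \ref{neck} for some $\varepsilon>0$, it follows that
\begin{equation*}
\limsup_{i\to\infty}\Big|\cP(v_i)-\sum_k\cP_{\Omega^k}(v^k)\Big|\leq C(n,\lambda)\,\varepsilon\sup_i\cE(v_i).
\end{equation*}
Let $\Omega^k$ exhaust $X^k_\reg$, and then let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of the Upper Semi-Continuity Estimate}

By Section \ref{operators}, the next theorem with $\lambda=0$ implies \eqref{upper}.

\begin{theorem}\label{upper_thm}
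Under the assumptions $(\mathcal A)$,
\begin{equation*}
\limsup_{i\to\infty}\big(\ind(M_i)+\nul(M_i)\big)\leq\sum_{k=0}^T\big(\ind(X^k)+\nul(X^k)\big).
\end{equation*}
\end{theorem}

\begin{proof}
We may assume the right side is finite. Let $N$ be an integer with $N\leq\ind(M_i)+\nul(M_i)$ along a subsequence. The sum of a negative definite subspace and the kernel is a subspace on which $\cB\leq0$. So we can choose $\cE$-orthonormal tensors $v_{i,1},\dots,v_{i,N}\in H(M_i)$ with $\cB\leq0$ on their span. Pass to a subsequence along which each of these $N$ sequences converges as in Proposition \ref{limit}.

For $a\in\mathbb R^N$, the sequence $v_i=\sum_ja_jv_{i,j}$ then has limits
\begin{equation*}
\Pi a=(v^0,\dots,v^T)\in\bigoplus_{k=0}^TH(X^k),
\end{equation*}
and $\Pi$ is linear. Since $|a|^2=\cE(v_i)\leq\cP(v_i)$, Proposition \ref{limit} gives
\begin{equation*}
\sum_k\cE(v^k)\leq|a|^2\leq\sum_k\cP(v^k).
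\end{equation*}
Hence $\Pi$ is injective, and $\sum_k\cB(v^k)\leq0$ on its $N$-dimensional image $E$.

Let $Y^k\subset H(X^k)$ be a negative definite subspace of dimension $\ind(X^k)$, and let $Z^k$ be its $\cB$-orthogonal complement. Then $H(X^k)=Y^k\oplus Z^k$, and $\cB\geq0$ on $Z^k$ by the maximality of $Y^k$. If $(z^0,\dots,z^T)\in E\cap\bigoplus_kZ^k$, then $\cB(z^k)=0$ for every $k$. By the Cauchy--Schwarz inequality on $Z^k$, the tensor $z^k$ is $\cB$-orthogonal to $Z^k$. It is also $\cB$-orthogonal to $Y^k$, so it lies in the kernel. Therefore
\begin{equation*}
N-\sum_k\ind(X^k)\leq\dim\Big(E\cap\bigoplus_kZ^k\Big)\leq\sum_k\nul(X^k).\qedhere
\end{equation*}
\end{proof}

\section{Proof of the Lower Semi-Continuity Estimate}\label{lower_section}

The next theorem with $\lambda=0$ is \eqref{lower}, and completes the proof of Theorem \ref{main}.

\begin{theorem}\label{lower_thm}
Under the assumptions $(\mathcal A)$,
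\begin{equation*}
\sum_{k=0}^T\ind(X^k)\leq\liminf_{i\to\infty}\ind(M_i).
\end{equation*}
\end{theorem}

\begin{proof}
Let $Y^k\subset\cD(X^k)$ be finite dimensional subspaces on which $\cB$ is negative definite. By Lemma \ref{density} it suffices to show that $\ind(M_i)\geq\sum_k\dim Y^k$ for large $i$.

For $w=(w^0,\dots,w^T)\in\bigoplus_kY^k$ put $w_i=\sum_k(\Phi_i^k)^{-1}w^k\in\cD(M_i)$, each term being extended by zero. For large $i$ the terms have disjoint supports, by Lemma \ref{disjoint}. On the supports of the terms with $k\geq1$, the function $U-\kappa$ is uniformly bounded by \eqref{confining}, so its contribution tends to zero by \eqref{mass}. Thus (B1) gives
\begin{equation*}
\cB(w_i)\to\sum_k\cB(w^k).
\end{equation*}
The quadratic forms $w\mapsto\cB(w_i)$ on the finite dimensional space $\bigoplus_kY^k$ converge to a negative definite form. So they are negative definite for large $i$, and the claim follows.
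\end{proof}

\begin{remark}\label{ricci}
\normalfont
On a shrinker $L_f\Ric=\Ric$, so a non-zero Ricci tensor is an eigenmode of $-L_f$ with eigenvalue $-1$. Theorem \ref{main} remains true if this mode is left out of $\Ind_f$, as it is in \cite{Yud}.

If $\Ric_{g_\infty}\not\equiv0$, then $\Ric_{g_i}\not\equiv0$ for large $i$, and both sides of \eqref{lower} and \eqref{upper} drop by one.

If $\Ric_{g_\infty}\equiv0$, the right side of \eqref{upper} is unchanged and the left side does not increase. For \eqref{lower}, note that the flow $\psi_t$ of $\nabla f_\infty$, which is complete by \eqref{growth}, satisfies $\psi_t^\ast g_\infty=e^tg_\infty$. As the curvature is bounded, $M_\infty$ is flat, and so $\Ind_{f_\infty}(M_\infty)=0$. Theorem \ref{lower_thm} with $\lambda=-1$ shows that $\sum_k\Ind(V^k)$ is at most the lower limit of the number of eigenvalues of $-L_{f_i}$ strictly below $-1$. This count does not include the Ricci mode, so \eqref{lower} holds.
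\end{remark}

\end{document}
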